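\documentclass[a4paper,envcountsect,envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\until}{\mathrel{\mathsf{U}}}
\newcommand{\TCTL}{\ensuremath{\mathsf{TCTL}_{\mathrm{int}}}}
\DeclareMathOperator{\Elim}{Elim}
\DeclareMathOperator{\rank}{rank}

\title{Polynomial Interrupt Timed Automata:\\ a Short Proof of the Model Checking Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Polynomial Interrupt Timed Automata (PolITA) have clocks ordered by priority, with polynomial guards and updates. B\'erard, Haddad, Picaronny, Safey El Din and Sassolas showed that a timed version of CTL can be checked on them in time doubly exponential in the number of clocks and polynomial in the other parameters. We give a short self-contained proof with the same bound, counted in bit operations. It includes the construction of the underlying cylindrical decomposition. Elimination reduces to the rank of a matrix, and lifting to evaluation on a Cartesian grid. No subresultants, Sturm theory, Thom encodings or arithmetic in algebraic extensions are needed.
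\end{abstract}

\section{Introduction}

\paragraph{Hybrid Automata.}
A hybrid automaton is usually verified through a finite quotient of its state space, such as the region graph of a timed automaton~\cite{AD94}. This approach fails when clocks can be stopped at will, since reachability is then undecidable~\cite{HKPV98}.

\paragraph{Interrupt Timed Automata.}
Decidability returns when clocks are stopped according to a hierarchy of levels~\cite{BHS12}. B\'erard, Haddad, Picaronny, Safey El Din and Sassolas~\cite{PolITA15,PolITA21} proved that it survives polynomial guards and updates, with a doubly exponential bound for model checking. B\'erard and Haddad~\cite{BH22} later placed the special case of reachability in EXPSPACE.

The proof in~\cite{PolITA15} turns a cylindrical algebraic decomposition into a finite graph. Nearly all the effort goes into computing the decomposition, through subresultants, Cauchy indices, Tarski queries, sign determination, Thom encodings and triangular systems. Quoting Collins's theorem~\cite{Collins75} would only move this effort elsewhere. The short quantifier elimination procedures of Cohen and Muchnik~\cite{Cohen69,MO02} do not give an elementary bound. The elementary procedures of~\cite{Collins75,BKR86,BPR06,PR17} again rest on subresultants or on Sturm--Tarski theory.

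\paragraph{Contribution.}
We prove the model checking theorem from scratch, simplifying both steps of the decomposition.
\begin{itemize}
\item \emph{Elimination.} It is enough to keep constant the number of distinct complex roots of each product of two polynomials. This number is given by the rank of one matrix, even where the degree drops. Leading coefficients and truncations therefore need no treatment.
\item \emph{Lifting.} We do not compute in a new algebraic extension above each sample point. All sample points lie in one grid $Z_1\times\dots\times Z_n$, where $Z_k$ is the set of real roots of a single integer polynomial. Signs on the grid are found by rational approximation.
\end{itemize}
Both steps read the lowest nonzero coefficient of a determinant $\det(\eps I+M)$. Beyond undergraduate algebra and analysis, the proof uses only that Gaussian elimination and CTL model checking take polynomial time.

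The ingredients have a history. The two-step scheme, and the idea of controlling real roots by counting complex ones, are due to Collins~\cite{Collins75}; see also~\cite{Chen23}. Reading a rank from the characteristic polynomial of a Gram matrix comes from~\cite{IMR80}. Replacing a vanishing resultant by the lowest coefficient of a perturbed one is Canny's idea~\cite{Canny90}. Norms of polynomials over number fields~\cite{Loos82}, root finding by differentiation~\cite{CL76} and numerical treatment of sample points~\cite{Strz06} are also known. The choice of points between roots and the final graph follow~\cite{PolITA15}. What we add is their combination into the two simplifications above.

\paragraph{Outline.}
Section~\ref{sec:def} recalls the model and the logic. Section~\ref{sec:cad} builds the decomposition, and Section~\ref{sec:verif} derives the theorem from it.

\section{Polynomial ITA}\label{sec:def}

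\subsection{Definition}

A \emph{constraint} has the form $P\bowtie0$, where $P$ is a polynomial with rational coefficients and ${\bowtie}\in\{<,\le,=,\ge,>\}$.

\begin{definition}[\cite{PolITA15}]
A \emph{PolITA} $\A$ has clocks $x_1,\dots,x_n$ and finitely many states and transitions. One state $q_0$ is initial. Each state $q$ has a level $\lambda(q)\in\{1,\dots,n\}$ and a set of atomic propositions. A transition from a state of level $k$ to a state of level $k'$ carries an action, a guard and an update. The guard is a conjunction of constraints on $x_1,\dots,x_k$. The update is as follows.
\begin{itemize}
\item If $k'<k$, it keeps $x_1,\dots,x_{k'}$ and sets the other clocks to $0$.
\item If $k'\ge k$, it keeps $x_1,\dots,x_{k-1}$ and sets $x_{k+1},\dots,x_n$ to $0$. It either keeps $x_k$ or performs $x_k:=P$ with $P\in\Q[x_1,\dots,x_{k-1}]$.
\end{itemize}
\end{definition}

The automaton starts in $q_0$ with all clocks at $0$. In state $q$, a \emph{time step} adds a delay $t\ge0$ to $x_{\lambda(q)}$ and leaves the other clocks alone. A \emph{discrete step} follows a transition whose guard holds and applies its update. Clocks above the current level are thus always $0$, so we write a \emph{configuration} as $(q,a)$ with $a\in\R^{\lambda(q)}$.

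A \emph{run} alternates time steps and discrete steps. It is infinite or ends by letting time elapse forever. Zeno runs are allowed. This reading matches the graph built in~\cite{PolITA15}, and Remark~\ref{rem:runs} covers other ways of ending a run. The \emph{positions} of a run are the occurrences of configurations along it, including those passed during a delay, in their natural order.

\subsection{Verification problems}

The formulas of \TCTL{} are
\[
\psi::=p\mid P\bowtie0\mid\neg\psi\mid\psi\wedge\psi\mid\mathsf{E}\,\psi\until\psi\mid\mathsf{A}\,\psi\until\psi ,
\]
where $p$ is an atomic proposition and $P\in\Q[x_1,\dots,x_n]$. They are evaluated at configurations, and $\mathsf E$ and $\mathsf A$ quantify over the runs starting there. A run satisfies $\psi_1\until\psi_2$ if some position satisfies $\psi_2$ and all earlier ones satisfy $\psi_1\vee\psi_2$. \emph{Model checking} asks whether the initial configuration of $\A$ satisfies $\psi$. Reachability is a special case.

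Polynomials are written as lists of monomials with binary coefficients, and $|\A|$ and $|\psi|$ denote bit lengths.

\section{Cylindrical decomposition from determinants}\label{sec:cad}

Consider a family of finite sets $F_1,\dots,F_n$ with $x_k\in F_k\subseteq\Z[x_1,\dots,x_k]$. For $f\in F_k$ and $a\in\C^{k-1}$, let $f_a$ be the univariate polynomial $f(a,y)$.

\begin{definition}
The \emph{cuts} above $a\in\R^{k-1}$ are the real roots $\xi_1(a)<\dots<\xi_r(a)$ of the nonzero polynomials among the $f_a$, $f\in F_k$. (One of them is $0$.) They divide the line into $2r+1$ \emph{pieces}, alternately open intervals and points, numbered from left to right.

The point of $\R^0$ has the empty \emph{address}. The address of $(a,t)\in\R^k$ is that of $a$ followed by the number of the piece above $a$ containing $t$. A \emph{cell} of level $k$ consists of all points of $\R^k$ that share an address.
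\end{definition}

\begin{definition}
The family is \emph{cylindrical} if, for $1\le k\le n$:
\begin{description}
\item[(C1)] the number of cuts above $a\in\R^{k-1}$ depends only on the cell of $a$;
\item[(C2)] every $f\in F_k$ has constant sign on every cell of level $k$.
\end{description}
Its \emph{sign table} lists, for each $k$, the addresses of the cells of level $k$ together with the signs of $F_k$ on them.
\end{definition}

We show how to enlarge any family to a cylindrical one and compute its sign table. Subsections~\ref{sub:rank} and~\ref{sub:grid} provide the tools, and Subsection~\ref{sub:build} the construction.

\subsection{Counting roots by linear algebra}\label{sub:rank}

\noindent\textbf{Preliminary remarks.}
The \emph{size} of a polynomial is its bit length plus its total degree. Its \emph{norm} $\|f\|$ is the sum of the absolute values of its coefficients, so $\|fg\|\le\|f\|\,\|g\|$. ``Polynomial time'' always refers to an absolute exponent, independent of the number of variables. We use three standard facts.
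\begin{description}
\item[(F1)] Rational determinants and linear systems are computable in polynomial time~\cite{Edmonds67}. By evaluation and interpolation, a determinant of order $m$ whose entries are polynomials of degree at most $e$ in $j$ variables is computable in time polynomial in its input length and $(me+1)^j$.
\item[(F2)] (Cauchy.) A nonzero root $z$ of a nonzero $h\in\Z[y]$ satisfies $1/\|h\|<|z|<\|h\|$.
\item[(F3)] (Rouch\'e.) Let the coefficients of a polynomial $h_b$ of bounded degree depend continuously on $b$. If $h_a\ne0$ and $h_a(z)=0$, then any given open disc centred at $z$ contains a root of $h_b$ for all $b$ close enough to $a$. The degree of $h_b$ may vary.
\end{description}

For $h\in\R[y]$, let $\nu(h)$ be the number of distinct complex roots of $h$, with $\nu(0)=\infty$. Fix $D\ge\deg h$. Let $S(h)$ be the $(2D+1)\times(2D+2)$ matrix, in the monomial bases, of the map
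\[
(u,v)\longmapsto uh+vh'\qquad(\deg u,\deg v\le D).
\]
Its entries are $0$ or coefficients of $h$ or $h'$.

\begin{lemma}\label{lem:rank}
The lowest power of $\eps$ occurring in $\det\bigl(\eps I+S(h)S(h)^{\mathsf T}\bigr)$ determines $\nu(h)$.
\end{lemma}

\begin{proof}
The matrix $S(h)S(h)^{\mathsf T}$ is real symmetric and has the rank of $S(h)$. So the lowest exponent is $2D+1-\rank S(h)$. If $h=0$, the rank is $0$. Otherwise let $g=\gcd(h,h')$. The polynomials $h/g$ and $h'/g$ are coprime, and $h/g$ has degree $\nu(h)$. The kernel therefore consists of the pairs $(-wh'/g,\;wh/g)$ with $\deg w\le D-\nu(h)$. Hence the rank is $D+1+\nu(h)$.\qed
\end{proof}

\subsection{Grids}\label{sub:grid}

Let $G_1,\dots,G_k\in\Z[y]$ be nonconstant, and let $m=\prod_i\deg G_i$. Their \emph{grid} $\Gamma$ is the list, with multiplicities, of the $m$ points $z\in\C^k$ such that $G_i(z_i)=0$ for all $i$. For $k=0$ it is a single point. The \emph{size} of the grid is $m$ plus the sizes of the $G_i$.

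\begin{lemma}\label{lem:prod}
For $f\in\Z[x_1,\dots,x_k,y]$, the polynomial
\[
\chi_f=\prod_{z\in\Gamma}\bigl(\eps+f(z,y)\bigr)
\]
lies in $\Q[\eps,y]$, and is computable in time polynomial in the sizes of $f$ and $\Gamma$.
\end{lemma}

\begin{proof}
Let $M_i$ be the companion matrix of $G_i$ made monic. Form the Kronecker product $A_i=I\otimes\dots\otimes M_i\otimes\dots\otimes I$, of order $m$. Triangularizing each $M_i$ over $\C$ makes the commuting matrices $A_1,\dots,A_k$ simultaneously triangular, with the points of $\Gamma$ as tuples of diagonal entries. Hence
\[
\chi_f=\det\bigl(\eps I+f(A_1,\dots,A_k,yI)\bigr).
\]
This matrix is computable in polynomial time, because $A_1^{e_1}\cdots A_k^{e_k}=M_1^{e_1}\otimes\dots\otimes M_k^{e_k}$ and the exponents are at most $\deg f$. It involves only two variables, so (F1) applies.\qed
\end{proof}

This lemma will produce the sample points. It also shows that a sign at a grid point can be read off from any good enough approximation of that point.

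\begin{lemma}\label{lem:sign}
Let $f\in\Z[x_1,\dots,x_k]$. In time polynomial in the sizes of $f$ and $\Gamma$, one can compute a rational $\delta>0$ and a polynomially bounded integer $\ell\ge0$ with the following property. Let $a\in\Gamma\cap\R^k$ and $b\in\R^k$ satisfy $\|a-b\|_\infty\le2^{-\ell}$. If $f(a)=0$, then $|f(b)|<\delta$. Otherwise $|f(b)|>\delta$, and $f(b)$ has the sign of $f(a)$.
\end{lemma}

\begin{proof}
The number $-f(a)$ is a root of the monic polynomial $\chi_f\in\Q[\eps]$. Clear its denominators, let $K$ be the norm of the result, and put $\delta=1/(2K)$. By (F2), either $f(a)=0$ or $|f(a)|>2\delta$. Again by (F2), the coordinates of $a$ and $b$ are bounded by $B=1+\max_i\|G_i\|$. So
\[
|f(a)-f(b)|\le\deg f\cdot\|f\|\cdot B^{\deg f}\cdot2^{-\ell},
\]
which is less than $\delta$ for a polynomially bounded $\ell$.\qed
\end{proof}

The approximations come from the following classical fact, which we prove for completeness.

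\begin{lemma}\label{lem:roots}
Let $G\in\Z[y]$ be nonconstant. Its distinct real roots can be listed from left to right, each within $2^{-\ell}$, in time polynomial in $\ell$ and the size of $G$.
\end{lemma}

\begin{proof}
We treat the nonconstant derivatives $h$ of $G$ in turn, from the linear one to $G$ itself. Let $B$ be the largest of their norms. Increase $\ell$ so that Lemma~\ref{lem:sign} applies to each nonlinear $h$ on the grid of $h'$. All approximations will be multiples of $2^{-\ell}$.

Suppose the real roots $c_1<\dots<c_j$ of $h'$ have approximations $b_1,\dots,b_j$, where $j=0$ if $h$ is linear. Put $c_0=b_0=-B$ and $c_{j+1}=b_{j+1}=B$. Lemma~\ref{lem:sign}, or direct evaluation at $\pm B$, gives the sign of each $h(c_i)$. When this sign is nonzero, $h$ keeps it between $c_i$ and $b_i$.

Now $h$ is strictly monotone on each $[c_i,c_{i+1}]$. Its real roots are thus the $c_i$ with $h(c_i)=0$, and one point in each $(c_i,c_{i+1})$ with $h(c_i)h(c_{i+1})<0$. Such a point is the only root in $[b_i,b_{i+1}]$, and $h$ changes sign there. Bisection locates it with $O(\ell+\log B)$ evaluations.\qed
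\end{proof}

\subsection{Building the decomposition}\label{sub:build}

\begin{theorem}\label{thm:cad}
Let $P_1,\dots,P_n$ be finite sets with $x_k\in P_k\subseteq\Z[x_1,\dots,x_k]$, of total size $L\ge2$. A cylindrical family $F_k\supseteq P_k$ and its sign table can be computed in time $L^{2^{O(n)}}$.
\end{theorem}

The proof occupies the rest of this subsection.

\subsubsection{Elimination step.}
Regard the elements of $F_k$ as polynomials in $x_k$, and take for $D$ twice their largest degree. Let $\Elim(F_k)\subseteq\Z[x_1,\dots,x_{k-1}]$ consist of the coefficients of the powers of $\eps$ in
\[
\det\bigl(\eps I+S(fg)S(fg)^{\mathsf T}\bigr),\qquad f,g\in F_k,
\]
the case $f=g$ included. Set $F_n=P_n$ and $F_{k-1}=P_{k-1}\cup\Elim(F_k)$ for $k=n,\dots,2$. The size of $S$ is fixed by $D$, so its formation commutes with substituting values for $x_1,\dots,x_{k-1}$. By Lemma~\ref{lem:rank}, the signs of $\Elim(F_k)$ at $a$ therefore determine all the numbers $\nu(f_ag_a)$.

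\begin{lemma}\label{lem:cont}
Let $C\subseteq\R^{k-1}$ be connected, and suppose that $\nu(f_ag_a)$ is independent of $a\in C$ for all $f,g\in F_k$. Then the number of cuts is constant on $C$, and each $\xi_i$ is continuous on $C$. Moreover, for $f\in F_k$, each of the statements ``$f_a=0$'' and ``$f_a(\xi_i(a))=0$'' holds for all $a\in C$ or for none.
\end{lemma}

\begin{proof}
Since $\nu(f_a^2)$ is constant, $f_a$ is the zero polynomial for all $a\in C$ or for none. Discard the polynomials of the first kind.

Fix $a\in C$. Around each complex root $z$ of the $f_a$, draw an open disc $U_z$. Give all discs the same radius, small enough to make them disjoint. Let $b\in C$ be close to $a$. By (F3), $f_bg_b$ has a root in each of the $\nu(f_ag_a)$ discs centred at the roots of $f_ag_a$. Since $\nu(f_bg_b)=\nu(f_ag_a)$, it has exactly one root in each of them, and none elsewhere.

Taking $g=f$, we see that $f_b$ has exactly one root in each $U_z$ with $f_a(z)=0$, and no other root. Taking $g\ne f$, we see that the roots of $f_b$ and $g_b$ in a common disc coincide. So the $f_b$ together have exactly one root $z(b)$ in each $U_z$ and none outside the discs, and
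\[
f_b(z(b))=0\iff f_a(z)=0 .
\]
If $z$ is real, the conjugate of $z(b)$ is also a root in $U_z$, so $z(b)$ is real. If $z$ is not real, $U_z$ is disjoint from its conjugate $U_{\bar z}$ and contains no real number. Hence the cuts above $b$ are the $z(b)$ with $z$ real, in the same order as the $z$.

The number of cuts and the set of polynomials vanishing at the $i$th cut are thus locally constant, hence constant on $C$. As the radius can be arbitrarily small, the $\xi_i$ are continuous.\qed
\end{proof}

\begin{proposition}\label{prop:cyl}
The family $F_1,\dots,F_n$ is cylindrical, and its cells are connected.
\end{proposition}

\begin{proof}
We use induction on the level $k$. Let $C$ be a cell of level $k-1$. If $k=1$, it is a point. Otherwise it is connected and $\Elim(F_k)\subseteq F_{k-1}$ has constant signs on it. In both cases Lemma~\ref{lem:cont} applies, which gives (C1).

The cells above $C$ are the graphs of the $\xi_i$ and the bands that they delimit. Each is a continuous image of $C$ or of $C\times(0,1)$, hence connected. By the lemma, each $f\in F_k$ vanishes everywhere or nowhere on such a cell. Its sign is therefore constant there, which is (C2).\qed
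\end{proof}

\paragraph{Complexity of the elimination step.}
Call a set \emph{$N$-bounded} if it has at most $N$ polynomials, each of degree at most $N$ and norm at most $2^N$. Every $P_k$ is $L$-bounded. Suppose $F_k$ is $N$-bounded, with $N\ge L$. There are at most $N^2$ matrices $\eps I+SS^{\mathsf T}$. They have order $O(N)$, and their entries have degree $O(N)$ and norm $2^{O(N)}$. By the Leibniz formula, their determinants have degree $O(N^2)$ and norm $2^{O(N^2)}$. So $F_{k-1}$ is $O(N^3)$-bounded, and (F1) computes it in time $N^{O(n)}$. After $n-1$ steps, the total time and the total size of the $F_k$ are $L^{2^{O(n)}}$.

\subsubsection{Lifting step.}
We define $G_1,\dots,G_n\in\Z[y]$ one after the other. Let $\Gamma$ be the grid of $G_1,\dots,G_{k-1}$. For $f\in F_k$, let $f^*\in\Q[y]$ be the coefficient of the lowest power of $\eps$ occurring in $\chi_f=\prod_{z\in\Gamma}(\eps+f_z)$. A zero polynomial $f_z$ only contributes a factor $\eps$, so
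\[
f^*=\prod_{z\in\Gamma,\ f_z\neq0}f_z .
\]
Let $H$ be $\prod_{f\in F_k}f^*$ with its denominators cleared. It is nonzero, and it is nonconstant because $x_k\in F_k$. Put
\[
G_k(y)=H(y)\,H'(y)\,H(y+1)\,H(y-1),
\]
and let $Z_k$ be the set of real roots of $G_k$.

\begin{example}
For the grid of $y(y-1)$ and $f=x_1(x_2^2-2)$, we get $\chi_f=\eps\,(\eps+y^2-2)$. The constant term, which is a resultant, is zero because $f_0=0$. The next coefficient $f^*=y^2-2$ retains the roots of $f_1$.
\end{example}

\begin{proposition}\label{prop:sample}
For every $a\in Z_1\times\dots\times Z_{k-1}$, the set $Z_k$ meets every piece above $a$. Consequently $Z_1\times\dots\times Z_k$ meets every cell of level $k$.
\end{proposition}

\begin{proof}
Since $a\in\Gamma$, the cuts $\xi_1<\dots<\xi_r$ above $a$ are roots of $H$. By Rolle's theorem, $H'$ has a root strictly between any two of them. Finally, $\xi_1-1$ is a root of $H(y+1)$, and $\xi_r+1$ is a root of $H(y-1)$. The second claim follows by induction on $k$, because by (C1) the same piece numbers occur above all points of a cell.\qed
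\end{proof}

To obtain the sign table, compute the signs of $F_k$ at all points of $Z_1\times\dots\times Z_k$, using Lemmas~\ref{lem:sign} and~\ref{lem:roots}. Then, for each $a\in Z_1\times\dots\times Z_{k-1}$, scan $Z_k$ from left to right. The sign vector of $(f_a)_{f\in F_k}$ is constant on each piece. It differs between adjacent pieces, because some $f_a$ vanishes at a cut and not next to it. Since $Z_k$ meets every piece, the piece number starts at $1$ and increases by one exactly when the sign vector changes. This gives the address of every scanned point. By Proposition~\ref{prop:sample}, all cells are found.

\paragraph{Complexity of the lifting step.}
Let $T_k$ be the size of the grid of $G_1,\dots,G_k$ plus the total size of $F_1,\dots,F_n$. Then $T_0=L^{2^{O(n)}}$. By Lemma~\ref{lem:prod}, $G_k$ is computed in time polynomial in $T_{k-1}$. Adding it multiplies the number of grid points by $\deg G_k$. Hence $T_k\le T_{k-1}^{\,c}$ for an absolute constant $c$, and $T_n=L^{2^{O(n)}}$. The signs and the scan take time polynomial in $T_n$. This proves Theorem~\ref{thm:cad}.\qed

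\section{Verification algorithm for PolITA}\label{sec:verif}

\begin{theorem}[\cite{PolITA15}]\label{thm:main}
Let $\A$ be a PolITA with $n$ clocks and $\psi$ a \TCTL{} formula, whose polynomials have degree at most $d$, where $d\ge1$. Whether $\A$ satisfies $\psi$ can be decided in time $(|\A|\cdot|\psi|\cdot d)^{2^{O(n)}}$.
\end{theorem}

\subsection{Abstraction construction}

Let $P_k$ consist of the following polynomials, each multiplied by a positive integer that clears its denominators:
\begin{itemize}
\item the clock $x_k$;
\item the polynomials in the guards of transitions leaving level $k$;
\item $x_k-P$, for each update $x_k:=P$;
\item $P(x_1,\dots,x_k,0,\dots,0)$, for each constraint $P\bowtie0$ of $\psi$.
\end{itemize}
Their total size is $(|\A|\cdot|\psi|\cdot d)^{O(1)}$. Apply Theorem~\ref{thm:cad} to them. The \emph{class} of a configuration $s=(q,a)$ is $[s]=(q,w)$, where $w$ is the address of $a$. The classes are the vertices of a finite graph $\Reg$, whose edges and labels we read from the sign table.

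\subsubsection{Time successors.}
If the addresses $wi$ and $w(i+1)$ both exist, there is a \emph{time edge} from $(q,wi)$ to $(q,w(i+1))$. If $i$ is the last number that can follow $w$, the vertex $(q,wi)$ has an \emph{idle loop} instead. By (C1), letting time elapse from any configuration takes it through exactly the classes met along time edges, in the same order.

\subsubsection{Discrete successors.}

\begin{lemma}\label{lem:discrete}
Whether a transition is enabled at $s$, and the class to which it then leads, depend only on $[s]$ and can be read from the sign table.
\end{lemma}

\begin{proof}
For the guard this is (C2). The update first deletes some final coordinates, which truncates the address. It then appends coordinates one at a time, passing from $a\in\R^{j-1}$ to $(a,P(a))$. Here $F_j$ contains a positive multiple of $x_j-P$; a reset is the case $P=0$.

Let $w$ be the address of $a$. By (C1), every cell $wi$ has a point above $a$. Above $a$, the polynomial $x_j-P$ vanishes only at $P(a)$. So by (C2), the address of $(a,P(a))$ is the unique $wi$ where this polynomial has sign $0$.\qed
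\end{proof}

Each transition enabled in a class thus gives a \emph{discrete edge} of $\Reg$. The initial class is found in the same way, by appending $\lambda(q_0)$ zeros to the point of $\R^0$.

A delay crosses finitely many classes, so every run goes through a well-defined sequence of classes.

\begin{proposition}\label{prop:runs}
Up to consecutive repetitions, the class sequences of the runs from $s$ are exactly the vertex sequences of the infinite paths of $\Reg$ from $[s]$.
\end{proposition}

\begin{proof}
In a run, a delay follows time edges and a discrete step follows a discrete edge. A final infinite delay ends at an idle loop. This gives an infinite path.

Conversely, delete the idle loops from an infinite path. Time edges form no cycle. So what remains either has infinitely many discrete edges, or is finite and ends at a vertex with an idle loop. Follow it from $s$. Each maximal block of time edges is realized by one delay, which is $0$ for an empty block. Each discrete edge is realized by Lemma~\ref{lem:discrete}, whichever configuration of its source class has been reached. In the finite case, finish with an infinite delay.\qed
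\end{proof}

\subsubsection{Labeling with atomic propositions.}
Label $(q,w)$ with the propositions of $q$ and with the constraints of $\psi$ that hold in this class. The latter are well defined by (C2). Then $\psi$ is an ordinary CTL formula over $\Reg$.

\begin{proposition}\label{prop:ctl}
A configuration $s$ satisfies a subformula of $\psi$ if and only if $[s]$ satisfies it in $\Reg$.
\end{proposition}

\begin{proof}
We use induction on the subformula. Atoms and Boolean connectives are immediate. Suppose the claim holds for $\psi_1$ and $\psi_2$, so that their truth is constant on each class.

A run then satisfies $\psi_1\until\psi_2$ if and only if its class sequence contains a class satisfying $\psi_2$, and all classes before the first such one satisfy $\psi_1$. Indeed, the positions of those earlier classes precede every position satisfying $\psi_2$, so the condition is necessary. It is sufficient because any position in that first class is a witness: each earlier position satisfies $\psi_1$ or lies in the same class and satisfies $\psi_2$.

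This condition is the CTL until, and it ignores repetitions. Proposition~\ref{prop:runs} now settles both $\mathsf E$ and $\mathsf A$.\qed
\end{proof}

\subsection{The decision procedure}

\begin{proof}[of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:cad}, the sign table is computed in time $(|\A|\cdot|\psi|\cdot d)^{2^{O(n)}}$. The labeled graph $\Reg$ is built in time polynomial in $|\A|$, $|\psi|$ and the size of the table. A CTL formula can be checked on a finite graph in time polynomial in their sizes~\cite{CES86}. By Proposition~\ref{prop:ctl}, checking $\psi$ at the initial class gives the answer.\qed
\end{proof}

\begin{remark}\label{rem:runs}
One may instead take as runs the infinite ones, together with the finite ones that end in a set $W$ of classes. Natural choices for $W$ are all classes, no class, or the classes allowing no discrete step, as in~\cite{BHS12}. Placing the idle loops on $W$ preserves the proofs of Propositions~\ref{prop:runs} and~\ref{prop:ctl}. At a vertex that starts no infinite path, every $\mathsf E$-formula is false and every $\mathsf A$-formula is true. The CTL algorithm handles the remaining vertices, so the bound is unchanged.
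\end{remark}

\section{Conclusion}

The model checking theorem for PolITA follows from a rank computation, the continuity of complex roots and a product over a grid. The price of this simplicity is a grid with many superfluous points. They do not affect the bound, but they make the construction less suited to implementation than the on-the-fly algorithm of~\cite{PolITA15}.

\begin{thebibliography}{99}

\bibitem{AD94}
Alur, R., Dill, D.L.: A theory of timed automata. Theoret. Comput. Sci. 126, 183--235 (1994)

\bibitem{BPR06}
Basu, S., Pollack, R., Roy, M.-F.: Algorithms in Real Algebraic Geometry, 2nd edn. Springer (2006)

\bibitem{BKR86}
Ben-Or, M., Kozen, D., Reif, J.: The complexity of elementary algebra and geometry. J. Comput. System Sci. 32, 251--264 (1986)

\bibitem{BH22}
B\'erard, B., Haddad, S.: Revisiting reachability in polynomial interrupt timed automata. Inform. Process. Lett. 174, 106208 (2022)

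\bibitem{PolITA15}
B\'erard, B., Haddad, S., Picaronny, C., Safey El Din, M., Sassolas, M.: Polynomial interrupt timed automata. arXiv:1504.04541 (2015)

\bibitem{PolITA21}
B\'erard, B., Haddad, S., Picaronny, C., Safey El Din, M., Sassolas, M.: Polynomial interrupt timed automata: verification and expressiveness. Inform. and Comput. 277, 104580 (2021)

\bibitem{BHS12}
B\'erard, B., Haddad, S., Sassolas, M.: Interrupt timed automata: verification and expressiveness. Form. Methods Syst. Des. 40, 41--87 (2012)

\bibitem{Canny90}
Canny, J.: Generalised characteristic polynomials. J. Symbolic Comput. 9, 241--250 (1990)

\bibitem{Chen23}
Chen, R.: A geometric approach to cylindrical algebraic decomposition. arXiv:2311.10515 (2023)

\bibitem{CES86}
Clarke, E.M., Emerson, E.A., Sistla, A.P.: Automatic verification of finite-state concurrent systems using temporal logic specifications. ACM Trans. Program. Lang. Syst. 8, 244--263 (1986)

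\bibitem{Cohen69}
Cohen, P.J.: Decision procedures for real and $p$-adic fields. Comm. Pure Appl. Math. 22, 131--151 (1969)

\bibitem{Collins75}
Collins, G.E.: Quantifier elimination for real closed fields by cylindrical algebraic decomposition. In: Automata Theory and Formal Languages. LNCS 33, pp. 134--183. Springer (1975)

\bibitem{CL76}
Collins, G.E., Loos, R.: Polynomial real root isolation by differentiation. In: SYMSAC '76, pp. 15--25. ACM (1976)

\bibitem{Edmonds67}
Edmonds, J.: Systems of distinct representatives and linear algebra. J. Res. Nat. Bur. Standards 71B, 241--245 (1967)

\bibitem{HKPV98}
Henzinger, T.A., Kopke, P.W., Puri, A., Varaiya, P.: What's decidable about hybrid automata? J. Comput. System Sci. 57, 94--124 (1998)

\bibitem{IMR80}
Ibarra, O.H., Moran, S., Rosier, L.E.: A note on the parallel complexity of computing the rank of order $n$ matrices. Inform. Process. Lett. 11, 162 (1980)

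\bibitem{Loos82}
Loos, R.: Computing in algebraic extensions. In: Computer Algebra: Symbolic and Algebraic Computation, pp. 173--187. Springer (1982)

\bibitem{MO02}
Michaux, C., Ozturk, A.: Quantifier elimination following Muchnik. Preprint 10, Universit\'e de Mons-Hainaut (2002)

\bibitem{PR17}
Perrucci, D., Roy, M.-F.: Elementary recursive quantifier elimination based on Thom encoding and sign determination. arXiv:1609.02879 (2016)

\bibitem{Strz06}
Strzebo\'nski, A.: Cylindrical algebraic decomposition using validated numerics. J. Symbolic Comput. 41, 1021--1038 (2006)

\end{thebibliography}

\end{document}
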